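\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage{xcolor}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divisor}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
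\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Canonical modules of ladder determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One-sided ladder determinantal rings describe the singularities of Schubert varieties in Grassmannians. We determine which of these rings are level, for minors of arbitrary and mixed sizes and over any field. More precisely, we find all the degrees in which the canonical module has a minimal generator, and hence the positions of all the nonzero entries in the last column of the Betti table. These degrees are consecutive, and their range can be read from a lattice path. We prove a similar result for every reflexive module of rank one. The number of degrees that occur is governed by a new statistic, which we call the slack.
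\end{abstract}

\maketitle

\section{Introduction}

A \emph{one-sided ladder determinantal ring} is obtained by bounding the ranks of a sequence of northwest submatrices of a generic matrix, whose corners run along the boundary of a Young diagram. These rings go back to Abhyankar \cite{Abhyankar}. Up to free variables, they are the coordinate rings of the vexillary matrix Schubert varieties \cite{Fulton}, and also of the standard affine patches of Schubert varieties in Grassmannians (see Section~\ref{sec:schubert}). They are normal Cohen--Macaulay domains whose class groups are known, and the Gorenstein ones have been classified \cite{Conca, Gonciulea.Miller, Woo.Yong:Gorenstein}. Much less is known about their minimal free resolutions.

The last module in the resolution of a Cohen--Macaulay ring records the minimal generators of the \emph{canonical module}. The number of these generators is the \emph{Cohen--Macaulay type}, one of the measures of Schubert singularities considered by Woo and Yong \cite{Woo.Yong:Governing}. Following Stanley \cite{Stanley}, the ring is called \emph{level} if the generators all have the same degree. The least degree of a generator carries the same information as the Castelnuovo--Mumford regularity, which has been computed for one-sided ladders in \cite{Ghorpade.Krattenthaler, RRW} and for all matrix Schubert varieties in \cite{PSW}. That degree can be extracted from the Hilbert series. The other degrees cannot in general, since generators may cancel against relations. We are left with the following question:
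\begin{quotation}
In which degrees is the canonical module of a ladder determinantal ring generated? In particular, when is the ring level?
\end{quotation}

For $2 \times 2$ minors, ladder determinantal rings are toric; indeed, they are \emph{Hibi rings}. In this setting, Ene, Herzog, Hibi and Saeedi Madani \cite[Corollary~4.9]{EHHS} decided levelness for ladders with one inner corner. Miyazaki \cite{Miyazaki:generators} then gave a levelness criterion for all Hibi rings, and showed that the degrees of the generators of their canonical modules are consecutive. For larger minors, the determinantal rings of rectangular matrices are level \cite[Section~9]{Bruns.Vetter}, and so are the homogeneous coordinate rings of Schubert varieties in Grassmannians \cite{Miyazaki:Schubert}. As we will see, levelness does not pass from the latter rings to their affine patches. The goal of this paper is to answer the question for all one-sided ladders, with minors of any sizes.

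Write $[N] = \{1, \dots, N\}$ as a disjoint union $\sR \sqcup \sC$, and let $X = (x_{ab})_{a \in \sR,\, b \in \sC}$ be a generic matrix over a field $\kk$. For $0 \leq l \leq N$, let $X_l$ be the submatrix $(x_{ab})_{a \leq l < b}$. If we list the rows in increasing order and the columns in decreasing order, then the $X_l$ are northwest submatrices whose union is a ladder. A \newword{rank function} is a sequence of nonnegative integers $r_0, \dots, r_N$ with $r_0 = r_N = 0$ and
\[
r_l - r_{l-1} \in \begin{cases} \{0,1\}, & l \in \sR; \\ \{0,-1\}, & l \in \sC. \end{cases}
\]
The associated \newword{ladder determinantal ring} $R$ is the quotient of $\kk[X]$ by the minors of $X_l$ of size $r_l + 1$, for all $l$. We encode $R$ by the lattice path with heights
\[
h(l) \coloneqq |\sR \cap [l]| - |\sC \cap [l]| - 2r_l,
\]
each step of which goes up or down by $1$. Let $\up(s,t)$ and $\down(s,t)$ count the up-steps and the down-steps between positions $s$ and $t$. For an interval of positions $\sigma = [s,t]$, put
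\[
\hi(\sigma) \coloneqq \min_{l \in \sigma} r_l
\quad \text{and} \quad
\lo(\sigma) \coloneqq \max \Big( 0,\ \max_{l \in \sigma} \big( r_l - \down(s,l) - \up(l,t) \big) \Big).
\]
We call $\hi(\sigma) - \lo(\sigma)$ the \newword{slack} of $\sigma$. An interval $[s,t]$ with $s<t$ is a \newword{mountain} of \newword{base} $c$ if $h(s) = h(t) = c$ and $h(l) > c$ for $s < l < t$.

\begin{theorem}\label{thm:main}
Let $R$ be a ladder determinantal ring of codimension $e$. The Betti number $\beta_{e,e+j}(R)$ is nonzero if and only if
\[
\sum_\sigma \lo(\sigma) \;\leq\; j \;\leq\; \sum_\sigma \hi(\sigma),
\]
where both sums run over all mountains. Equivalently, the canonical module of $R$ has minimal generators in exactly the degrees $\dim R - j$, for $j$ in this range.
\end{theorem}

The upper end of the range is the regularity of $R$, which was already known, as discussed above. The new assertions concern the lower end and the absence of gaps.

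\begin{example}\label{ex:main}
Let $R$ be defined by the $3 \times 3$ minors of the ladder on the left below. Here $\sR = \{1,2,3,4,5,8,9\}$ and $r = (0,1,2,2,\dots,2,1,0)$, and the path is drawn on the right.
\[
\begin{tikzpicture}[x=1.2em,y=1.2em]
\draw[step=1,gray,thin] (0,2) grid (7,7);
\draw[step=1,gray,thin] (0,0) grid (5,2);
\draw[thick] (0,0)--(5,0)--(5,2)--(7,2)--(7,7)--(0,7)--cycle;
\foreach \y/\a in {6.5/1,5.5/2,4.5/3,3.5/4,2.5/5,1.5/8,0.5/9} \node at (-0.6,\y) {\tiny $\a$};
\foreach \x/\b in {0.5/14,1.5/13,2.5/12,3.5/11,4.5/10,5.5/7,6.5/6} \node at (\x,7.5) {\tiny $\b$};
\begin{scope}[shift={(11,4)}]
\draw[gray,dashed] (4,0)--(6,0) (8,0)--(10,0) (3,-1)--(11,-1) (2,-2)--(12,-2);
\draw[thick,darkblue] (0,0)--(2,-2)--(5,1)--(7,-1)--(9,1)--(12,-2)--(14,0);
\foreach \x in {0,...,14} \node at (\x,-3) {\tiny $\x$};
\end{scope}
\end{tikzpicture}
\]
The mountains $[4,6]$, $[8,10]$, $[3,7]$ and $[7,11]$ have $\lo = \hi = 2$. The remaining mountain $[2,12]$ has $\lo = 0$ and $\hi = 2$. By Theorem~\ref{thm:main}, the last column of the Betti table is nonzero precisely in rows $8$, $9$ and $10$. In particular, $R$ is not level.
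\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement about the canonical module is Theorem~\ref{thm:canonical}. Equation~\eqref{eq:betti} converts it into the statement about Betti numbers.
\end{proof}

\begin{remark}
Each theorem of this introduction is followed by a pointer to its proof. Nothing in the later sections depends on the theorems stated here.
\end{remark}

Theorem~\ref{thm:main} leads to a simple test for levelness. A \newword{peak} is a position at which an up-step is followed by a down-step, and a \newword{valley} is a position at which a down-step is followed by an up-step.

\begin{theorem}\label{thm:level}
A ladder determinantal ring is level if and only if every mountain $\sigma$ has at least one of the following properties:
\begin{enumerate}
\item $r_l = 0$ for some $l \in \sigma$;
\item the matrices $X_l$, for $l$ a peak in $\sigma$, all have the same rows;
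\item the matrices $X_l$, for $l$ a peak in $\sigma$, all have the same columns.
\end{enumerate}
In particular, levelness does not depend on the field.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:level}, the ring is level exactly when all mountains have slack zero. Proposition~\ref{prop:slackzero} identifies the mountains of slack zero.
\end{proof}

When all the minors have the same size, the test depends only on the antidiagonals on which the inner corners of the ladder lie.

\begin{theorem}\label{thm:unmixedIntro}
Let $1 \leq m < a_1 < \dots < a_k$ and $b_1 > \dots > b_k > m$, and put $a_0 = b_{k+1} = m$. Consider the ladder formed by the northwest rectangles of sizes $a_i \times b_i$ for $1 \leq i \leq k$. The ring defined by its minors of size $m+1$ is level if and only if the sequence
\[
a_0 + b_1,\ a_1 + b_2,\ \dots,\ a_k + b_{k+1}
\]
first weakly decreases and then weakly increases (either part may be empty).
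\end{theorem}

For comparison, this ring is Gorenstein exactly when the sequence is constant \cite{Conca}.

\begin{proof}
This is Corollary~\ref{cor:unmixed}.
\end{proof}

Our argument is not special to the canonical module. Every divisor class of $R$ comes from an integer-valued function $\eta$ on the valleys of the path, and the canonical class comes from $h$. In Section~\ref{sec:products} we define a number $\slack(\eta)$ for which the following holds.

\begin{theorem}\label{thm:divisorialIntro}
Let $M$ be a graded reflexive module of rank one over a ladder determinantal ring, with $\kk$ algebraically closed, and suppose that its class comes from $\eta$. Then the degrees of the minimal generators of $M$ form a set of $1 + \slack(\eta)$ consecutive integers.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:allclasses} with Theorem~\ref{thm:divisorial}.
\end{proof}

Here is the plan of the paper. Section~\ref{sec:background} collects the facts that we need about Schubert varieties, and Section~\ref{sec:slack} establishes the elementary properties of the slack. In Section~\ref{sec:products}, we generate each rank one reflexive module by products of minors and bound the degrees of the products that are needed. In Section~\ref{sec:towers}, we construct points on a tower of Grassmannian bundles which certify that certain products are minimal generators. Section~\ref{sec:degrees} puts the two bounds together and specializes to the canonical module.

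\section{Background}\label{sec:background}

\subsection{Ladder determinantal rings}

One usually defines a mixed ladder determinantal ideal by prescribing bounds $\rank X_j \leq m_j$ for only some positions $j$. This is no more general than our definition. Adjoin the vacuous bounds $m_0 = m_N = 0$, and let $r_l$ be the least of the numbers $m_j + |\sR \cap (j,l]|$ for $j \leq l$ and $m_j + |\sC \cap (l,j]|$ for $j \geq l$. Then $r$ is a rank function, and by Laplace expansion it defines the same ideal. The variables $x_{ab}$ with $a > b$ lie outside the ladder. They do not affect the Betti numbers, and it is convenient to keep them.

The $l$th \newword{step} of the path runs from position $l-1$ to position $l$. We call it a \newword{row step} if $l \in \sR$ and a \newword{column step} if $l \in \sC$. The steps of an interval $[s,t]$ are the elements of $(s,t]$, and $\row(s,t)$ and $\col(s,t)$ count its row steps and column steps. The up-steps are the row steps on which $r$ is constant and the column steps on which $r$ drops. Checking one step at a time gives
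\begin{equation}\label{eq:steps}
r_t - r_s = \row(s,t) - \up(s,t) = \down(s,t) - \col(s,t).
\end{equation}
In particular, $r$ changes by $0$ or $-1$ along an up-step, and by $0$ or $1$ along a down-step. The positions $0$ and $N$ are neither peaks nor valleys.

\subsection{Canonical modules}

Betti numbers are unchanged by extension of the field, so from now on $\kk$ is algebraically closed, of any characteristic. Let $\mm \subset R$ be the ideal generated by the variables. A homogeneous element of a finitely generated graded module $M$ is a \newword{minimal generator} if it does not lie in $\mm M$.

Since $R$ is Cohen--Macaulay, the dual of its minimal free resolution is, after a shift, the minimal free resolution of the graded \newword{canonical module} $\omega_R$. Thus, if $e$ is the codimension of $R$, then
\begin{equation}\label{eq:betti}
\beta_{e,e+j}(R) = \dim_\kk (\omega_R / \mm \omega_R)_{\dim R - j};
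\end{equation}
see \cite[Sections~3.3 and~3.6]{Bruns.Herzog}. Since $R$ is normal, $\omega_R$ is the module of top-degree differential forms on the smooth locus of $\Spec R$, graded so that $\deg df = \deg f$.

\subsection{Schubert varieties and standard monomials}\label{sec:schubert}

Let $p = |\sR|$ and $q = |\sC|$. Let $\gamma \subseteq [N]$ be the set of up-steps, which has $p$ elements by Equation~\eqref{eq:steps}. Let $E_l \subseteq \kk^N$ be the span of the first $l$ standard basis vectors. We consider the \newword{Schubert variety}
\[
\Omega \coloneqq \{ W \in \Gr(p, \kk^N) : \dim (W \cap E_l) \geq \up(0,l) \text{ for all } l \}.
\]
For $p$-element subsets of $[N]$, write $\tau \leq \tau'$ if $|\tau \cap [l]| \geq |\tau' \cap [l]|$ for all $l$, and let $\Delta_\tau$ be the Pl\"ucker coordinate indexed by $\tau$. We say that $\tau$ is \newword{tight} at $l$ if $|\tau \cap [l]| = \up(0,l)$. Every $\tau$ is tight at $0$ and $N$. We use the following classical facts, for which see \cite[Sections~4--8]{Bruns.Vetter}.

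\begin{theorem}\label{thm:classical}
The variety $\Omega$ is irreducible, normal and Cohen--Macaulay. Moreover:
\begin{enumerate}
\item The ideal of $\Omega$ in the Grassmannian is generated by the $\Delta_\tau$ with $\tau \not\leq \gamma$. The \newword{standard monomials} $\Delta_{\tau_1} \cdots \Delta_{\tau_m}$ with $\tau_1 \leq \dots \leq \tau_m \leq \gamma$ form a basis of the homogeneous coordinate ring of $\Omega$.
\item The divisor of $\Delta_\gamma$ on $\Omega$ is $\sum_v \Omega_v$, where $v$ runs over the valleys and $\Omega_v$ is the Schubert variety of $\gamma \setminus \{v+1\} \cup \{v\}$. For $\tau \leq \gamma$, the coordinate $\Delta_\tau$ vanishes on $\Omega_v$ if and only if $\tau$ is tight at $v$.
\item The open set $\{\Delta_\gamma \neq 0\}$ of $\Omega$ is an affine space. Its coordinates are the functions $y_{du} = \Delta_{\gamma \setminus \{u\} \cup \{d\}} / \Delta_\gamma$, where $d$ is a down-step, $u$ is an up-step, and $d < u$.
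\end{enumerate}
\end{theorem}

A point $W$ of the Grassmannian with $\Delta_\sR \neq 0$ is the row span of a unique matrix $Z$ having the identity in the columns indexed by $\sR$. Call the rest of this matrix $X$. Then
\[
\dim (W \cap E_l) = \row(0,l) - \rank X_l,
\]
so the conditions defining $\Omega$ become $\rank X_l \leq r_l$. In this way, $\Spec R$ is identified with the open subscheme $\{\Delta_\sR \neq 0\}$ of $\Omega$ (cf.\ \cite{Gonciulea.Miller, RRW}). Every standard patch of every Schubert variety in a Grassmannian arises so, by taking $r_l = |\sR \cap [l]| - |\gamma \cap [l]|$.

We also write $\Delta_\tau$ for the element $\Delta_\tau / \Delta_\sR$ of $R$. Up to sign, it is the minor of $X$ with rows $\sR \setminus \tau$ and columns $\tau \cap \sC$. It therefore has degree $|\tau \cap \sC|$. The divisor $\Omega_v$ meets $\Spec R$ exactly when $r_v > 0$.

For an integer-valued function $\eta$ on the valleys, define the graded $R$-module
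\[
M_\eta \coloneqq \Big\{ f \in \Frac(R)^\times : \divisor(f) + \sum_v \eta(v)\, \Omega_v \geq 0 \text{ on } \Spec R \Big\} \cup \{0\}.
\]

\begin{lemma}\label{lem:allclasses}
Up to a shift in degrees, every graded reflexive $R$-module of rank one is isomorphic to some $M_\eta$.
\end{lemma}

\begin{proof}
The complement of the $\Omega_v$ in $\Spec R$ is open in an affine space, so the $\Omega_v$ generate the class group. If $M$ has the same class as $M_\eta$, then the graded module $\operatorname{Hom}(M, M_\eta)$ is free of rank one, and a homogeneous generator is the required isomorphism.
\end{proof}

Let $\theta = \bigwedge dy_{du}$ be the volume form in the coordinates of Theorem~\ref{thm:classical}(3). The next lemma restates the known formula for the canonical class (cf.\ \cite{Bruns.Vetter, Woo.Yong:Gorenstein}).

\begin{lemma}\label{lem:canonicalclass}
The divisor of $\theta$ on $\Omega$ is $\sum_v (h(v) - p)\, \Omega_v$. Hence $\omega_R = \Delta_\gamma^p M_h \cdot \theta$.
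\end{lemma}

\begin{proof}
Let $w$ be the permutation that lists the up-steps in increasing order and then the down-steps in increasing order. The Schubert variety of $w$ in the complete flag variety maps birationally onto $\Omega$. By \cite[Theorem~4.2]{Ramanathan} and Monk's formula, it has a canonical divisor supported on its Schubert divisors, in which the divisor obtained by exchanging the entries of $w$ in places $i<j$ has coefficient $-1-(j-i)$. The divisor that maps onto $\Omega_v$ has $i = \up(0,v) + 1$ and $j = p + \down(0,v)$, so its coefficient is $h(v) - p$. Pushing forward shows that $\sum_v (h(v)-p)\, \Omega_v$ is a canonical divisor of $\Omega$. It differs from $\divisor(\theta)$ by the divisor of a function that is invertible on the affine space $\{\Delta_\gamma \neq 0\}$. Such a function is constant. The formula for $\omega_R$ now follows from Theorem~\ref{thm:classical}(2).
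\end{proof}

\section{Simple properties of the slack}\label{sec:slack}

The results of this section use nothing beyond Equation~\eqref{eq:steps}. For $l \in \sigma = [s,t]$, we abbreviate
\[
g_\sigma(l) \coloneqq r_l - \down(s,l) - \up(l,t).
\]

\subsection{Intervals of slack zero}

\begin{lemma}\label{lem:trim}
Extending an interval by an up-step on the left, or by a down-step on the right, changes neither $\lo$ nor $\hi$. In particular, if $\sigma$ consists of up-steps until position $i$ and of down-steps afterwards, then $\lo(\sigma) = \hi(\sigma) = r_i$.
\end{lemma}

\begin{proof}
Suppose that step $s$ is an up-step, and extend $[s,t]$ to $[s-1,t]$. We have $r_s \leq r_{s-1} \leq r_s + 1$. The first inequality shows that $\hi$ is unchanged. The old values of $g$ are unchanged, and the second inequality gives $g(s-1) \leq g(s)$, so $\lo$ is unchanged. The extension on the right is symmetric. For the last statement, start from the interval $[i,i]$.
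\end{proof}

\begin{lemma}\label{lem:difference}
For $l, l' \in \sigma = [s,t]$, we have
\[
r_{l'} - g_\sigma(l) = \begin{cases}
\down(s,l') + \col(l',l) + \up(l,t), & l' \leq l; \\
\down(s,l) + \row(l,l') + \up(l',t), & l \leq l'.
\end{cases}
\]
Hence, $\lo(\sigma) \leq \hi(\sigma)$.
\end{lemma}

\begin{proof}
In the first case, substitute $r_l - r_{l'} = \down(l',l) - \col(l',l)$. In the second case, substitute $r_{l'} - r_l = \row(l,l') - \up(l,l')$.
\end{proof}

We can now say when equality holds.

\begin{proposition}\label{prop:slackzero}
Let $\sigma$ be a mountain with first peak $i$ and last peak $j$. Then $\sigma$ has slack zero if and only if $\hi(\sigma) = 0$, or $\row(i,j) = 0$, or $\col(i,j) = 0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trim}, we may replace $\sigma$ with $[i,j]$, and the case $i=j$ is clear. Otherwise, the interval begins with a down-step and ends with an up-step. Its slack vanishes exactly when $\hi(\sigma) = 0$ or one of the expressions in Lemma~\ref{lem:difference} vanishes. The first expression vanishes exactly when $l' = i$, $l = j$ and $\col(i,j) = 0$. The second vanishes exactly when $l = i$, $l' = j$ and $\row(i,j) = 0$.
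\end{proof}

\subsection{Cutting an interval}

The statistics $\lo$ and $\hi$ satisfy the same inequalities when an interval is cut in two.

\begin{lemma}\label{lem:cut}
Let $s < v < t$, and put $\sigma = [s,t]$, $\sigma' = [s,v]$ and $\sigma'' = [v,t]$. If $\rho$ is either $\lo$ or $\hi$, then
\begin{equation}\label{eq:cut}
0 \leq \rho(\sigma') - \rho(\sigma) \leq \up(v,t)
\quad \text{and} \quad
0 \leq \rho(\sigma'') - \rho(\sigma) \leq \down(s,v).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\hi(\sigma') \geq \hi(\sigma)$. For $l \in \sigma''$ we have $r_l \geq r_v - \up(v,t)$, so $\hi(\sigma) \geq \hi(\sigma') - \up(v,t)$.

For $l \in \sigma'$, we have $g_{\sigma'}(l) = g_\sigma(l) + \up(v,t)$. This gives $\lo(\sigma') \leq \lo(\sigma) + \up(v,t)$, and it also gives $g_\sigma(l) \leq \lo(\sigma')$ for these $l$. For $l \in \sigma''$, we have
\[
g_\sigma(l) \leq r_l - \down(s,l) \leq r_v - \down(s,v) = g_{\sigma'}(v) \leq \lo(\sigma').
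\]
Thus $\lo(\sigma) \leq \lo(\sigma')$. The inequalities for $\sigma''$ follow by reading the path from right to left, which exchanges up-steps with down-steps.
\end{proof}

\section{Products of minors}\label{sec:products}

Fix an integer-valued function $\eta$ on the valleys, and integers $c_0 \leq c_1$ such that $c_0 \leq \eta(v) \leq c_1$ for all $v$. The letter $c$ will always denote an integer with $c_0 \leq c < c_1$. A \newword{$c$-cut} is a valley $v$ with $\eta(v) \leq c$. The $c$-cuts divide $[0,N]$ into intervals, which we call the \newword{$c$-segments}. Put
\[
\lo(\eta) \coloneqq \sum_{(c,\sigma)} \lo(\sigma), \qquad
\hi(\eta) \coloneqq \sum_{(c,\sigma)} \hi(\sigma), \qquad
\slack(\eta) \coloneqq \hi(\eta) - \lo(\eta),
\]
where the sums run over the pairs in which $\sigma$ is a $c$-segment. The interval $[0,N]$ has slack zero because $r_0 = 0$, and an interval without interior valleys has slack zero by Lemma~\ref{lem:trim}. So $\slack(\eta)$ does not depend on $c_0$ and $c_1$.

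\subsection{A factorization}

Let $J_c \subseteq R$ be generated by the $\Delta_\tau$ with $\tau$ tight at every $c$-cut, and let $J = \prod_c J_c$. The following proposition is a dehomogenized form of the standard monomial description of divisorial ideals in \cite[Section~9]{Bruns.Vetter}. We include a short proof.

\begin{proposition}\label{prop:factor}
We have $\Delta_\gamma^{c_1} M_\eta = J$.
\end{proposition}

\begin{proof}
Put $n_v = c_1 - \eta(v)$, the number of $c$ for which $v$ is a $c$-cut. The left side consists of the $f \in R$ that vanish to order at least $n_v$ along each $\Omega_v$ meeting $\Spec R$. It contains $J$ by Theorem~\ref{thm:classical}(2).

Conversely, write such an $f$ as $F / \Delta_\sR^m$, with $F$ homogeneous of degree $m$ in the Pl\"ucker coordinates. The coordinate $\Delta_\sR$ vanishes along the remaining $\Omega_v$. After increasing $m$, we may therefore assume that $m \geq c_1 - c_0$ and that $F$ vanishes to order at least $n_v$ along every $\Omega_v$.

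Write $\gamma = \{\gamma_1 < \dots < \gamma_p\}$. The $p \times N$ matrices $(z_{ij})$ with $z_{ij} = 0$ for $j > \gamma_i$ map dominantly to the cone over $\Omega$, so we may view $F$ as a polynomial in the $z_{ij}$. If $v$ is a valley and $\gamma_i = v+1$, put $z_v = z_{i,v+1}$. The hyperplane $z_v = 0$ maps dominantly to the cone over $\Omega_v$, so $z_v^{n_v}$ divides $F$.

Choose a term order in which the leading term of $\Delta_\tau$, for $\tau \leq \gamma$, is its diagonal term. The variable $z_v$ occurs in this term exactly when $\tau$ is tight at $v$, and in that case $z_v$ divides $\Delta_\tau$. Distinct standard monomials have distinct leading terms. So the leading term of $F$ comes from one standard monomial, which must have at least $n_v$ factors tight at $v$, for every $v$. Subtracting this monomial preserves divisibility by the $z_v^{n_v}$. By induction, every standard monomial $\Delta_{\tau_1} \cdots \Delta_{\tau_m}$ in $F$ has at least $n_v$ factors tight at $v$.

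Since $\tau_1 \leq \dots \leq \tau_m \leq \gamma$, the last $n_v$ factors are tight at $v$. So the $k$th factor from the end lies in $J_{c_1 - k}$ for $1 \leq k \leq c_1 - c_0$. Thus $f \in J$.
\end{proof}

\subsection{The weight of a minor}

Suppose that $\tau$ is tight at both ends of $\sigma = [s,t]$. Let $A$ be the set of row steps of $\sigma$ that are not in $\tau$, and let $B$ be the set of column steps of $\sigma$ that are in $\tau$. Tightness says that $\row(s,t) - |A| + |B| = \up(s,t)$. By Equation~\eqref{eq:steps}, we can define the \newword{weight} of $\tau$ on $\sigma$ by
\[
\wt_\sigma(\tau) \coloneqq r_s - |B| = r_t - |A|.
\]

\begin{lemma}\label{lem:weightbounds}
If $\tau \leq \gamma$, then $g_\sigma(l) \leq \wt_\sigma(\tau) \leq r_l$ for all $l \in \sigma$.
\end{lemma}

\begin{proof}
Write $\rho = \wt_\sigma(\tau)$. Since $\tau \leq \gamma$ is tight at $s$, we have $|\tau \cap (s,l]| \geq \up(s,l)$. By Equation~\eqref{eq:steps}, this is the inequality
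\begin{equation}\label{eq:crossing}
\rho + |A \cap (s,l]| + |B \cap (l,t]| \leq r_l.
\end{equation}
In particular, $\rho \leq r_l$. We also have
\begin{align*}
|A \cap (s,l]| &\geq r_t - \rho - \row(l,t) = r_l - \up(l,t) - \rho, \\
|B \cap (l,t]| &\geq r_s - \rho - \col(s,l) = r_l - \down(s,l) - \rho.
\end{align*}
Substituting these into \eqref{eq:crossing} gives $\rho \geq g_\sigma(l)$.
\end{proof}

Nonzero minors can have negative weight, but they are never needed as generators.

\begin{lemma}\label{lem:negative}
Suppose that $\tau$ is tight at every $c$-cut and that $\wt_\sigma(\tau) < 0$ for some $c$-segment $\sigma$. Then $\Delta_\tau \in \mm J_c$.
\end{lemma}

\begin{proof}
Let $\sigma = [s,t]$, and consider the matrix $Z$ of Section~\ref{sec:schubert}, with entries in $R$. For each row step $a$ and each column step $b$ of $\sigma$, subtract $x_{ab}$ times column $a$ of $Z$ from column $b$. This replaces $X$ by the matrix $X'$ in which the entries with $a,b \in (s,t]$ are set to zero. Let $\Delta'$ be the maximal minor of the new matrix in the columns $\tau$. By multilinearity, $\Delta' - \Delta_\tau$ is a combination, with coefficients in $\mm$, of minors $\Delta_{\tau'}$ such that $\tau'$ agrees with $\tau$ outside $(s,t]$. These $\tau'$ are tight at every $c$-cut. So it suffices to show that $\Delta' = 0$.

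Suppose not. Then the submatrix of $X'$ with rows $\sR \setminus \tau$ and columns $\tau \cap \sC$ is invertible over $\Frac(R)$. Keep only its rows $a \leq t$ and its columns $b > s$, and call the result $P$. Since $\tau$ is tight at $t$, we have kept $r_t + |\tau \cap \sC \cap [t]|$ independent rows. We have then deleted $|\tau \cap \sC \cap [s]|$ columns. Therefore
\[
\rank P \geq r_t + |\tau \cap \sC \cap (s,t]| = r_s + r_t - \wt_\sigma(\tau) > r_s + r_t.
\]
On the other hand, the rows $a \leq s$ of $P$ form a submatrix of $X_s$. The remaining rows vanish in the columns $b \leq t$, and otherwise form a submatrix of $X_t$. So $\rank P \leq r_s + r_t$, a contradiction.
\end{proof}

An \newword{admissible sequence} is a sequence $T = (\tau_c)_c$ in which each $\tau_c \leq \gamma$ is tight at every $c$-cut. The products $\Delta_T = \prod_c \Delta_{\tau_c}$ generate $J$. Put
\[
\wt(T) \coloneqq \sum_{(c,\sigma)} \wt_\sigma(\tau_c)
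\quad \text{and} \quad
D \coloneqq \sum_v (c_1 - \eta(v))\, r_v .
\]
The degree of $\Delta_{\tau_c}$ is the sum of $r_s - \wt_\sigma(\tau_c)$ over the $c$-segments $\sigma = [s,t]$. Summing over $c$ gives
\begin{equation}\label{eq:degree}
\deg \Delta_T = D - \wt(T).
\end{equation}

\begin{corollary}\label{cor:upper}
Every minimal generator of $J$ has degree $D - k$ for some $k$ with $\lo(\eta) \leq k \leq \hi(\eta)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:negative}, the space $J / \mm J$ is spanned by those $\Delta_T$ in which every weight $\wt_\sigma(\tau_c)$ is nonnegative. By Lemma~\ref{lem:weightbounds}, each of these weights lies between $\lo(\sigma)$ and $\hi(\sigma)$. Now apply Equation~\eqref{eq:degree}.
\end{proof}

\section{Towers of subspaces}\label{sec:towers}

A product of minimal generators of the ideals $J_c$ need not be a minimal generator of $J$. In this section, we show that enough of the products survive. Our goal is the following converse to Corollary~\ref{cor:upper}.

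\begin{theorem}\label{thm:lower}
For every integer $k$ with $\lo(\eta) \leq k \leq \hi(\eta)$, there is an admissible sequence $T$ of weight $k$ such that $\Delta_T \notin \mm J$.
\end{theorem}

\subsection{The tower}

Cut $[0,N]$ at all the valleys, one at a time, in weakly increasing order of $\eta$. The intervals that appear in this process are the nodes of a binary tree $\cT$. Its root is $[0,N]$. A node $\sigma = [s,t]$ that gets cut at $v$ has the children $\sigma' = [s,v]$ and $\sigma'' = [v,t]$. For each $c$, the $c$-segments are exactly the intervals present at some stage of the process.

For a node $\sigma = [s,t]$, let $V_\sigma \subseteq \kk^N$ be the coordinate subspace indexed by the steps of $\sigma$. Let $Y$ be the variety of tuples $(U_\sigma)_{\sigma \in \cT}$, where $U_\sigma \subseteq V_\sigma$ has dimension $\up(s,t)$, such that $U_\sigma$ is the coordinate subspace of the up-steps of $\sigma$ when $\sigma$ is a leaf, and
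\begin{equation}\label{eq:tower}
U_{\sigma'} \subseteq U_\sigma \subseteq V_{\sigma'} \oplus U_{\sigma''}
\end{equation}
otherwise. This is a variant of Zelevinsky's resolutions of Grassmannian Schubert varieties \cite{Zelevinsky}.

\begin{lemma}\label{lem:tower}
The variety $Y$ is irreducible, and $(U_\sigma) \mapsto U_{[0,N]}$ defines a morphism $\pi \colon Y \to \Omega$.
\end{lemma}

\begin{proof}
Choosing the subspaces in order from the leaves to the root exhibits $Y$ as an iterated Grassmannian bundle, so $Y$ is irreducible. We show by the same induction that $\dim (U_\sigma \cap E_l) \geq \up(s,l)$ for $l \in \sigma = [s,t]$. This is clear for leaves. Suppose that $\sigma$ is cut at $v$. For $l \leq v$, the inequality follows from $U_{\sigma'} \subseteq U_\sigma$. For $l \geq v$, note that $U_\sigma$ has codimension $\down(s,v)$ in $V_{\sigma'} \oplus U_{\sigma''}$, so
\[
\dim (U_\sigma \cap E_l) \geq (v-s) + \up(v,l) - \down(s,v) = \up(s,l). \qedhere
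\]
\end{proof}

Let $Y_0 \subseteq Y$ be the fiber of $\pi$ over the origin of $\Spec R$, that is, over the coordinate subspace indexed by $\sR$. Write $\tau|_\sigma$ for the set of steps of $\sigma$ that lie in $\tau$. For an admissible sequence $T$, the product of Pl\"ucker coordinates
\[
\Gamma_T \coloneqq \prod_{(c,\sigma)} \Delta_{\tau_c|_\sigma}(U_\sigma)
\]
is a section of a line bundle on $Y$. This line bundle does not depend on $T$.

\begin{lemma}\label{lem:certificate}
If $\Gamma_T$ is nonzero at some point of $Y_0$, then $\Delta_T \notin \mm J$.
\end{lemma}

\begin{proof}
Consider a point of $Y$ and a node $\sigma$ with children $\sigma'$ and $\sigma''$. Let $U_{\sigma'}$ and $U_{\sigma''}$ be the row spans of full rank matrices $Z'$ and $Z''$. By \eqref{eq:tower}, the space $U_\sigma$ is the row span of a matrix
\[
\begin{pmatrix} Z' & 0 \\ * & G Z'' \end{pmatrix}
\]
with $G$ square. If $\tau$ is tight at the ends of $\sigma'$ and $\sigma''$, then the minor of this matrix indexed by $\tau|_\sigma$ is $\det(G)\, \Delta_{\tau|_{\sigma'}}(Z')\, \Delta_{\tau|_{\sigma''}}(Z'')$. The factor $\det(G)$ does not depend on $\tau$. Applying this at every $c$-cut, and multiplying over $c$, we find that at each point of $Y$ the vector $(\pi^* \Delta_T)_T$ is a scalar multiple of the vector $(\Gamma_T)_T$.

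Let $T_0$ be the constant sequence $\gamma$. Both $\pi^*\Delta_{T_0}$ and $\Gamma_{T_0}$ are nonzero at the point of $Y$ where every $U_\sigma$ is the coordinate subspace of the up-steps. As $Y$ is irreducible, their ratio $\varphi$ is a nonzero rational section, and $\pi^* \Delta_T = \varphi\, \Gamma_T$ for all $T$.

Now suppose that $\Delta_T = \sum_{T'} f_{T'} \Delta_{T'}$ with all $f_{T'} \in \mm$. Pulling back and cancelling $\varphi$ gives $\Gamma_T = \sum_{T'} (\pi^* f_{T'})\, \Gamma_{T'}$ on $\pi^{-1}(\Spec R)$. The right side vanishes on $Y_0$.
\end{proof}

\subsection{Labelings}

We now construct points of $Y_0$.

\begin{definition}
A \newword{labeling} is an integer-valued function $\rho$ on $\cT$ such that $\lo(\sigma) \leq \rho(\sigma) \leq \hi(\sigma)$ for every node, and such that \eqref{eq:cut} holds at every node that is not a leaf.
\end{definition}

By Lemmas~\ref{lem:difference} and~\ref{lem:cut}, both $\lo$ and $\hi$ are labelings. Similar tree labelings, bounded above by ranks, appear in the formula of Lascoux and Sch\"utzenberger for Grassmannian Kazhdan--Lusztig polynomials \cite{Lascoux.Schutzenberger}.

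Let $\sigma = [s,t]$ and $\lo(\sigma) \leq k \leq \hi(\sigma)$. Define $\tau(\sigma,k)$ to be the set of steps of $\sigma$ consisting of
\begin{equation}\label{eq:first}
\text{the first $r_s - k$ column steps and the first $\up(s,t) - r_s + k$ row steps.}
\end{equation}
By Equation~\eqref{eq:steps}, the other steps of $\sigma$ are
\begin{equation}\label{eq:last}
\text{the last $r_t - k$ row steps and the last $\down(s,t) - r_t + k$ column steps.}
\end{equation}
These four numbers are nonnegative, because $k$ is at most $r_s$ and $r_t$, and is at least $g_\sigma(s)$ and $g_\sigma(t)$. So $\tau(\sigma,k)$ is well defined and has $\up(s,t)$ elements. Let $U(\sigma,k) \subseteq V_\sigma$ be the corresponding coordinate subspace.

\begin{lemma}\label{lem:point}
For each labeling $\rho$, the subspaces $U(\sigma, \rho(\sigma))$ form a point of $Y_0$.
\end{lemma}

\begin{proof}
Write $\tau_\sigma = \tau(\sigma,\rho(\sigma))$. A leaf $\sigma = [s,t]$ has no interior valley, so it consists of up-steps until some position $i$ and of down-steps afterwards. By Lemma~\ref{lem:trim}, $\rho(\sigma) = r_i$. Exactly $r_s - r_i$ of the up-steps are column steps, and exactly $r_t - r_i$ of the down-steps are row steps. So $\tau_\sigma$ is the set of up-steps, as required.

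At any other node, the first pair of inequalities in \eqref{eq:cut} says that the two numbers in \eqref{eq:first} are no larger for $\sigma'$ than for $\sigma$. Thus $\tau_{\sigma'} \subseteq \tau_\sigma$. The second pair says that the two numbers in \eqref{eq:last} are no larger for $\sigma''$ than for $\sigma$. Thus $\tau_\sigma|_{\sigma''} \subseteq \tau_{\sigma''}$. These two containments give \eqref{eq:tower}.

Finally, the root has label $0$, and $\tau([0,N],0) = \sR$.
\end{proof}

\begin{lemma}\label{lem:raise}
If $\rho$ is a labeling other than $\hi$, then we can raise one of its values by $1$ and obtain a labeling.
\end{lemma}

\begin{proof}
The conditions \eqref{eq:cut} have the form $\rho(\alpha) - \rho(\beta) \leq C_{\alpha\beta}$, with one condition for each ordered pair of adjacent nodes. The sum $C_{\alpha\beta} + C_{\beta\alpha}$ is $\up(v,t)$ or $\down(s,v)$, and is positive because $v$ is a valley. Say that $\beta$ \emph{blocks} $\alpha$ if $\rho(\alpha) - \rho(\beta) = C_{\alpha\beta}$. No two nodes block each other. Since $\cT$ is a tree, the blocking relation therefore has no directed cycles.

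Let $S$ be the nonempty set of nodes at which $\rho < \hi$. If $\alpha \in S$ and $\beta$ blocks $\alpha$, then $\beta \in S$, since otherwise $\hi(\alpha) - \hi(\beta) > C_{\alpha\beta}$. So some node of $S$ is not blocked, and we may raise its label.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

For a labeling $\rho$, put $|\rho| = \sum_{(c,\sigma)} \rho(\sigma)$. By Lemma~\ref{lem:raise}, there is a chain of labelings from $\lo$ to $\hi$ in which one value is raised at a time. If the raised node is a $c$-segment for several values of $c$, then $|\rho|$ jumps by more than $1$. We fill these jumps by moving along a line in $Y_0$.

First suppose that $k = |\rho|$ for a labeling $\rho$. Let $\tau_c$ be the union of the sets $\tau(\sigma,\rho(\sigma))$ over the $c$-segments $\sigma$, and let $y \in Y_0$ be the point given by Lemma~\ref{lem:point}.

Otherwise, there are consecutive labelings $\rho$ and $\tilde\rho$ in the chain with $|\rho| < k < |\tilde\rho|$. Let $\alpha$ be the node at which they differ. It has positive slack, so it is neither the root nor a leaf, and it is a $c$-segment for exactly $|\tilde\rho| - |\rho|$ values of $c$. Define the sets $\tau_c$ as before, but use $\tilde\rho$ in place of $\rho$ for $k - |\rho|$ of these values of $c$. The coordinate subspaces $U = U(\alpha,\rho(\alpha))$ and $\tilde U = U(\alpha,\tilde\rho(\alpha))$ differ by exchanging one basis vector $e_b \in U$ for another basis vector $e_a \in \tilde U$. Let $y$ be obtained from the point of Lemma~\ref{lem:point} for $\rho$ by replacing $U$ with
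\[
(U \cap \tilde U) \oplus \kk (e_a + e_b).
\]
When the other subspaces are fixed, each condition that \eqref{eq:tower} imposes on $U_\alpha$ says that it contains a fixed subspace, or that it lies in a fixed subspace. These conditions hold for $U$ and for $\tilde U$, and hence for every subspace between $U \cap \tilde U$ and $U + \tilde U$. So $y \in Y_0$. The Pl\"ucker coordinates of the new subspace indexed by $\tau(\alpha,\rho(\alpha))$ and $\tau(\alpha,\tilde\rho(\alpha))$ are both nonzero.

In either case, every factor $\Delta_{\tau_c|_\sigma}(U_\sigma)$ is nonzero at $y$. Each $\tau_c$ is tight at the $c$-cuts by construction. The inequalities $\dim (U_\sigma \cap E_l) \geq \up(s,l)$ from the proof of Lemma~\ref{lem:tower} then force $\tau_c \leq \gamma$. So $T = (\tau_c)_c$ is admissible, and it has weight $k$ by \eqref{eq:first}. Since $\Gamma_T$ is nonzero at $y$, Lemma~\ref{lem:certificate} shows that $\Delta_T \notin \mm J$. \qed

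\begin{example}
Take $\eta = h$ for the ring of Example~\ref{ex:main}. The valleys $2$, $7$ and $12$ have heights $-2$, $-1$ and $-2$, so we may use the single value $c = -2$. Cut at $2$, then at $12$, and then at $7$. The only $c$-segment of positive slack is $\sigma = [2,12]$, and
\[
\tau(\sigma,2) = \{3,4,5,8,9\}, \quad \tau(\sigma,1) = \{3,4,5,6,8\}, \quad \tau(\sigma,0) = \{3,4,5,6,7\}.
\]
The other two segments contribute $\emptyset$ and $\{13,14\}$. We obtain three minimal generators of $J$, namely the minors of $X$ with rows and columns
\[
(1,2 \mid 13,14), \qquad (1,2,9 \mid 6,13,14), \qquad (1,2,8,9 \mid 6,7,13,14).
\]
They account for rows $10$, $9$ and $8$ of the Betti table, respectively.
\end{example}

\section{Degrees of generators}\label{sec:degrees}

We can now determine the generating degrees of every $M_\eta$.

\begin{theorem}\label{thm:divisorial}
The ideal $J = \Delta_\gamma^{c_1} M_\eta$ has a minimal generator of degree $D-k$ if and only if $\lo(\eta) \leq k \leq \hi(\eta)$. In particular, the degrees of the minimal generators of $M_\eta$ form a set of $1 + \slack(\eta)$ consecutive integers.
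\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:factor}, Corollary~\ref{cor:upper}, Theorem~\ref{thm:lower} and Equation~\eqref{eq:degree}.
\end{proof}

For the canonical module, it remains to keep track of the shift in degrees.

\begin{theorem}\label{thm:canonical}
The module $\omega_R$ has a minimal generator of degree $\dim R - j$ if and only if $\sum_\sigma \lo(\sigma) \leq j \leq \sum_\sigma \hi(\sigma)$, where $\sigma$ runs over the mountains.
\end{theorem}

\begin{proof}
Take $\eta = h$, $c_0 = -q$ and $c_1 = p$. By Lemma~\ref{lem:canonicalclass} and Proposition~\ref{prop:factor}, we have $\omega_R = J \cdot \theta$. By Theorem~\ref{thm:divisorial}, the values of $j$ that occur are
\begin{equation}\label{eq:j}
j = \dim R - \deg \theta - D + k, \qquad \lo(h) \leq k \leq \hi(h).
\end{equation}

We first compute $\dim R - \deg \theta$, which is the sum of $1 - \deg y_{du}$ over the coordinates in Theorem~\ref{thm:classical}(3). A down-step $d$ is a row step exactly when $r$ rises along it, and an up-step $u$ is a column step exactly when $r$ drops along it. Since $\deg \Delta_\tau = |\tau \cap \sC|$, we get
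\[
1 - \deg y_{du} = (r_d - r_{d-1}) - (r_u - r_{u-1}).
\]
Put $w_l = \up(l,N)$ if $l$ is a down-step, and $w_l = -\down(0,l)$ if $l$ is an up-step. Then
\[
\dim R - \deg \theta = \sum_{l=1}^N (r_l - r_{l-1})\, w_l = \sum_{l=1}^{N-1} r_l\, (w_l - w_{l+1}).
\]
The difference $w_l - w_{l+1}$ is $p - h(l)$ if $l$ is a valley, is $h(l) - p$ if $l$ is a peak, and is zero otherwise. The valleys contribute exactly $D$. Hence \eqref{eq:j} becomes
\begin{equation}\label{eq:j2}
j = k - \sum_{\text{peaks } i} (p - h(i))\, r_i.
\end{equation}

Next we sort the pairs $(c,\sigma)$ that contribute to $\lo(h)$ and $\hi(h)$ into three kinds. Recall that a $c$-segment has no interior valley of height at most $c$.

Suppose first that $h > c$ at an end of $\sigma$. This end is not a $c$-cut, so it is $0$ or $N$, and $\lo(\sigma) = \hi(\sigma) = 0$.

Suppose next that $h \leq c$ on all of $\sigma$. Then $\sigma$ has no interior valley. If $\sigma$ contains a peak $i$, then $\lo(\sigma) = \hi(\sigma) = r_i$ by Lemma~\ref{lem:trim}. If it does not, then $h$ is monotone on $\sigma$, so one end of $\sigma$ is $0$ or $N$, and both statistics vanish. A peak $i$ lies in a segment of this kind exactly when $h(i) \leq c < p$. So these pairs contribute the sum that is subtracted in \eqref{eq:j2}.

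In the remaining case, $h \leq c$ at both ends of $\sigma$ and $h > c$ somewhere on $\sigma$. Then $\sigma$ consists of a run of up-steps, a mountain of base $c$, and a run of down-steps, where the runs may be empty. Every mountain arises in this way from exactly one pair $(c,\sigma)$, and by Lemma~\ref{lem:trim} it has the same statistics as $\sigma$.

Thus, as $k$ runs from $\lo(h)$ to $\hi(h)$, the number $j$ in \eqref{eq:j2} runs over the stated range.
\end{proof}

\subsection{Level ladder determinantal rings}

Since slacks are nonnegative, Theorem~\ref{thm:canonical} has the following immediate consequence.

\begin{corollary}\label{cor:level}
The ring $R$ is level if and only if every mountain has slack zero. \qed
\end{corollary}

We make this explicit for minors of a single size.

\begin{corollary}\label{cor:unmixed}
Let $1 \leq m < a_1 < \dots < a_k$ and $b_1 > \dots > b_k > m$, with $a_0 = b_{k+1} = m$. Let $R$ be defined by the minors of size $m+1$ in the northwest $a_i \times b_i$ submatrices, for $1 \leq i \leq k$. Put $\lambda_i = a_i + b_{i+1}$ for $0 \leq i \leq k$. Then $R$ is level if and only if there are no indices $i < j < l$ with $\lambda_i < \lambda_j > \lambda_l$.
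\end{corollary}

\begin{proof}
The rank function rises from $0$ to $m$ during the first $m$ steps, falls back to $0$ during the last $m$ steps, and is constant in between. The path therefore consists of alternating runs of down-steps and up-steps, beginning with down-steps, of lengths
\[
m,\ a_1 - a_0,\ b_1 - b_2,\ a_2 - a_1,\ \dots,\ a_k - a_{k-1},\ b_k - b_{k+1},\ m.
\]
Its valleys $v_0 < \dots < v_k$ have heights $h(v_i) = \lambda_i - b_1 - 2m$. Every mountain lies between $v_0$ and $v_k$, where $r = m > 0$. Any two peaks are separated by both a row step and a column step. By Proposition~\ref{prop:slackzero}, a mountain has positive slack exactly when it has at least two peaks, that is, when it has an interior valley. Finally, $v_j$ is interior to some mountain exactly when there are strictly lower valleys on both sides of it. Now apply Corollary~\ref{cor:level}.
\end{proof}

\begin{remark}
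For $m=1$ and $k=2$, Corollary~\ref{cor:unmixed} recovers \cite[Corollary~4.9]{EHHS}.
\end{remark}

\begin{remark}
We have located the nonzero entries in the last column of the Betti table, but we have not computed their values, so we do not obtain a formula for the Cohen--Macaulay type. Our argument also leaves open the case of two-sided ladders with larger minors, and the case of matrix Schubert varieties that are not vexillary. In those settings, we know of no substitute for Proposition~\ref{prop:factor}.
\end{remark}

\end{document}
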